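\documentclass{amsart}

\usepackage{amssymb,mathrsfs,stmaryrd,enumerate}
\usepackage[colorlinks=true, linkcolor=black, citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
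\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\HD}{\mathrm{HD}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}

\title[The combinatorial part of the motivic zeta function]{The combinatorial part of the motivic zeta function of a hyperplane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kutler and Usatine expressed the Denef--Loeser motivic zeta function of a hyperplane arrangement through Milnor fibers, and deduced that its Hodge--Deligne specialization is locally constant on the realization space of a matroid. We determine exactly which further specializations are constant on all realization spaces: they are the ones that factor through the $\chi_y$-genus. We compute this part of the zeta function, on every monodromy eigenspace, in terms of a deformation of the characteristic polynomial. We also show that in each fixed rank, the only combinatorial linear combinations of Hodge--Deligne numbers of the Milnor fiber are those coming from the $\chi_y$-genus, up to four extreme Hodge--Deligne numbers.
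\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a product of $n$ nonzero linear forms that span the dual of $\C^d$. The motivic zeta function of $f$, in the sense of Denef and Loeser \cite{DenefLoeser}, is a power series whose coefficients are classes of varieties with a monodromy action. This paper is about how much of this series depends only on the matroid of the linear forms.

Kutler and Usatine \cite{KU} wrote the series as a sum over the lattice points of the Bergman fan, with Milnor fibers of initial arrangements as coefficients. Together with \cite{KUMilnor}, their formula shows that the Hodge--Deligne specialization is constant on each connected component of the realization space. It does not compare different components, because the Milnor fibers are left unevaluated. In their formula for the motivic Igusa zeta function, by contrast, the coefficients are characteristic polynomials, and that formula was later extended to all matroids \cite{JKU}.

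We evaluate the coefficients of the Denef--Loeser series combinatorially under the equivariant $\chi_y$-genus. We then prove that the $\chi_y$-genus is the entire combinatorial part of the Hodge--Deligne specialization.

\subsection{Statements of main results}

We work over $\C$ and follow the notation of \cite{KU}. An \emph{arrangement} $\cA$ of rank $d$ is a list $\ell_1, \dots, \ell_n$ of nonzero linear forms spanning the dual of a $d$-dimensional vector space. Hyperplanes may be repeated. The matroid $\cM$ of $\cA$ is loop-free, and it is simple when there are no repetitions. We write $\Gr_\cM$ for the realization space of $\cM$. The Milnor fiber $F_\cA = \{\ell_1 \cdots \ell_n = 1\}$, with $\mu_n$ acting by scalars, has a class in the localized equivariant Grothendieck ring $\sM_\C^{\hat\mu}$.

For $w$ in the Bergman fan $\Trop(\cM)$, let $\cA_w$ be the initial arrangement, let $\cM_w$ be its matroid, let $\wt_\cM(w)$ be the largest $w$-weight of a basis, and let $|w| = \sum_i w_i$. By \cite[Theorem 1.2]{KU}, the global zeta function is
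\begin{equation}\label{KUformula}
	Z^{\hat\mu}_{\cA,\C}(T) = \sum_{w \in \Trop(\cM) \cap (\Z_{\geq 0}^n \setminus \{0\})} [F_{\cA_w}, \hat\mu]\, \bL^{-d-\wt_\cM(w)} T^{|w|},
\end{equation}
and the zeta function $Z^{\hat\mu}_{\cA,0}(T)$ at the origin is the part of this sum with $w \in \Z_{>0}^n$.

Let $\HD = \sum_{p,q} e^{p,q} u^p v^q \colon \sM_\C^{\hat\mu} \to \Z[u^{\pm 1}, v^{\pm 1}]$ be the Hodge--Deligne polynomial, and let $\chi_y$ be its value at $(u,v) = (y,1)$. We have $\chi_y = \sum_\alpha \chi_y^\alpha$, with $\alpha$ running over $\Q \cap [0,1)$, where for a variety $Y$ with $\mu_n$-action,
\[
	\chi_y^\alpha [Y, \hat\mu] = \sum_{i,p} (-1)^i \dim \gr_F^p H^i_c(Y, \C)_\alpha \, y^p.
\]
The subscript $\alpha$ denotes the subspace on which pullback by each $\xi \in \mu_n$ is multiplication by $\xi^{n\alpha}$. It is zero if $n\alpha \notin \Z$. All specializations are applied to power series coefficientwise.

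For a rational function $g(t)$, let $[g]_+$ be the polynomial part of its expansion at $t = \infty$.

\begin{definition}\label{twistedchar}
Let $\alpha \in [0,1)$, and let $\cM$ be a loop-free matroid of rank $d$ on a set $E$. Let $\mu$ be the M\"obius function of its lattice of flats. For each nonempty flat $G$, set
\[
	c_G = \lfloor \alpha \cdot \#G \rfloor, \qquad \gamma_G(t) = \frac{(t-1)^{c_G+1}}{(t-y)^{c_G}},
\]
and set $\gamma_\emptyset = 1$. Define $P^\alpha_\cM(t) \in \Z[y][t]$ to be $1$ if $E = \emptyset$, and otherwise
\[
	P^\alpha_\cM(t) = -\Big[ \gamma_E(t)^{-1} \sum_{G \subsetneq E} \mu(G,E)\, t^{d - \rk G}\, \gamma_G(t)\, P^\alpha_{\cM|G}(t) \Big]_+,
\]
where the sum is over flats.
\end{definition}

For $\alpha = 0$, this is the reduced characteristic polynomial. For $n$ distinct lines in $\C^2$ and $\alpha = j/n$, it is $t - jy - (n-j-1)$. The first result is a combinatorial form of \eqref{KUformula}.

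\begin{theorem}\label{formulatheorem}
Let $\cA \in \Gr_\cM(\C)$, and let $\alpha \in [0,1)$ with $n\alpha \in \Z$. Then $\chi_y^\alpha[F_\cA, \hat\mu] = P^\alpha_\cM(y)$, and
\[
	\chi_y^\alpha \big(Z^{\hat\mu}_{\cA,\C}(T)\big) = \sum_{w \in \Trop(\cM) \cap (\Z_{\geq 0}^n \setminus \{0\})} P^\alpha_{\cM_w}(y)\, y^{-d-\wt_\cM(w)} T^{|w|}.
\]
The series $\chi_y^\alpha(Z^{\hat\mu}_{\cA,0}(T))$ is the part of this sum with $w \in \Z^n_{>0}$.
\end{theorem}

\begin{remark}
The polynomials $\chi_y^\alpha[F_\cA, \hat\mu]$ carry the same information as the Hodge spectrum. That the spectrum is combinatorial is a theorem of Budur and Saito \cite{BudurSaito}, who used Riemann--Roch on a wonderful model and obtained explicit formulas for $d \leq 3$. Yoon \cite{Yoon} treated $d = 4$. What Theorem \ref{formulatheorem} adds is a formula in every rank that involves only the lattice of flats. Its proof uses the method of local functors of Solomon and Terao \cite{SolomonTerao}.
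\end{remark}

The main result says exactly when the connectedness hypothesis can be removed from \cite[Theorem 1.5]{KU}, for specializations that factor through $\HD$.

\begin{theorem}\label{classificationtheorem}
Let $P$ be a $\Z[\bL]$-module on which $\bL$ and all nonzero integers act injectively. Let $\nu \colon \sM_\C^{\hat\mu} \to P$ be a $\Z[\bL]$-module morphism that vanishes on $\ker \HD$. The following are equivalent.
\begin{enumerate}[(a)]
\item For every loop-free matroid $\cM$, the map $\cA \mapsto \nu(Z^{\hat\mu}_{\cA,\C}(T))$ is constant on $\Gr_\cM(\C)$.
\item The same holds for every simple matroid.
\item The morphism $\nu$ vanishes on $\ker \chi_y$.
\end{enumerate}
The equivalence also holds with $Z^{\hat\mu}_{\cA,0}(T)$ in place of $Z^{\hat\mu}_{\cA,\C}(T)$.
\end{theorem}

For example, the Hodge--Deligne zeta function evaluated at $(u_0,v_0) \in (\C^\times)^2$ is a matroid invariant if and only if $u_0 = 1$ or $v_0 = 1$. Whenever the conditions of the theorem hold, Theorem \ref{formulatheorem} computes the invariant.

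The lowest coefficient of $Z^{\hat\mu}_{\cA,0}(T)$ is $[F_\cA, \hat\mu]\bL^{-2d}$. For this coefficient we can fix the rank and drop the $\Z[\bL]$-linearity.

\begin{theorem}\label{fixedranktheorem}
Let $d \geq 4$. Suppose that a $\Q$-linear combination of the numbers $e^{p,q}(F_\cA)$, for $0 \leq p \leq q \leq d-1$, is constant on $\Gr_\cM(\C)$ for every loop-free matroid $\cM$ of rank $d$. Then it is a linear combination of the $d$ coefficients of $\chi_y(F_\cA)$ and the four numbers
\[
	e^{0,0}, \qquad e^{0,1}, \qquad e^{d-2,d-1}, \qquad e^{d-1,d-1}.
\]
\end{theorem}

Thus among the $d(d+1)/2$ Hodge--Deligne numbers, at most $d+4$ independent combinations are combinatorial. The question answered here is modeled on the one studied for K\"ahler manifolds by Kotschick and Schreieder \cite{KotschickSchreieder}. For line arrangements, Dimca and Lehrer \cite{DimcaLehrer} showed that the Hodge--Deligne polynomial is not determined by weak combinatorial data, and Dimca \cite{Dimca} showed that it is determined by the matroid when all singular points are double or triple.

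\begin{remark}
We do not settle rank three, and we do not decide which combinations of the four exceptional numbers are combinatorial. For a reduced arrangement, $b_1(F_\cA) = n - 1 - 2e^{d-2,d-1}(F_\cA)$ by \cite{DimcaPapadima}, so a full answer would resolve the classical problem on the first Betti number of the Milnor fiber. See \cite{XieYuZheng} for recent progress on that problem. The examples proving Theorem \ref{fixedranktheorem} have repeated hyperplanes, while those proving Theorem \ref{classificationtheorem} do not. We do not classify specializations that distinguish monodromy eigenvalues.
\end{remark}

\section{Preliminaries}

This section collects the facts we need about wonderful models, rank one local systems, local functors, and variations of Hodge structure on curves.

\subsection{Matroids and wonderful models}\label{wonderful}

The following lemma will be used to compare matroids.

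\begin{lemma}\label{extension}
Enlarge an arrangement $\ell_1, \dots, \ell_n$ by a new coordinate $\eta$ and forms $\eta - g_1, \dots, \eta - g_r$, where the $g_j$ are linear forms in the old coordinates. Suppose that for $j \neq k$, the difference $g_j - g_k$ is a nonzero multiple of some $\ell_{i(j,k)}$. Then the new matroid is determined by the old matroid and the indices $i(j,k)$.
\end{lemma}

\begin{proof}
For a set $S$ of old forms and a nonempty set $J$ of new forms, the rank of $S \cup J$ is $1 + \rk(S \cup \{i(j,k) \mid j,k \in J,\ j \neq k\})$.
\end{proof}

Let $\cA$ be an arrangement in $V$. For a flat $G$, let $X_G \subset V$ be the common kernel of the $\ell_i$ with $i \in G$. Let $Y_G$ be the closure of the graph of $V \dashrightarrow \prod_H \bP(V/X_H)$, where $H$ runs over the nonempty flats contained in $G$. We use the following facts from \cite{DeConciniProcesi}.

The variety $Y_G$ is smooth. The preimage of the hyperplanes indexed by $G$ is a simple normal crossing divisor $D = \sum_{\emptyset \neq H \subset G} D_H$, and the ideal of $X_H$ pulls back to the ideal of $\sum_{H \subset H' \subset G} D_{H'}$. For $G \neq \emptyset$, there is a smooth projective variety $\overline{Y}_G$ with a birational morphism to $\bP(V/X_G)$ such that $Y_G$ is the product of $X_G$ and the total space of $\cO(-1)$ on $\overline{Y}_G$. Here $D_G$ is the zero section, and the other $D_H$ are pulled back from divisors on $\overline{Y}_G$, which we denote by the same symbols. When $G$ is the ground set $E$, the variety $\overline{Y}_E$ compactifies the complement $U \subset \bP(V)$ of $\cA$.

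\subsection{Rank one local systems}\label{localsystems}

A \emph{weight} for $\cA$ is an element $a \in (\Q/\Z)^n$ with sum zero. Write $a_i = m_i/N$ with integers $m_i$ of sum zero, and consider the cover $s^N = \prod_i \ell_i^{m_i}$ of $U$. Let $\cL_a$ be the summand of the direct image of $\C$ on which $s \mapsto \xi s$ acts by $\xi^{-1}$. Let $E(\cA,a) \in \Z[u,v]$ be the Hodge--Deligne polynomial of $H_c^*(U, \cL_a)$. Replacing $a$ with $-a$ exchanges $u$ and $v$. We have
\begin{equation}\label{eigenspaces}
	\HD(F_\cA) = \sum_{j=0}^{n-1} E(\cA, (j/n, \dots, j/n)),
\end{equation}
and the $j$-th term comes from $H_c^*(F_\cA)_{j/n}$. The weights of repeated hyperplanes add, so every $E(\cA,a)$ is a term of \eqref{eigenspaces} for an arrangement obtained from $\cA$ by repeating forms.

We need four standard facts. See \cite[Section 3]{EsnaultViehweg} and \cite{BudurSaito} for the first, and \cite[Section 2]{DeligneMostow} for the second.

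\begin{enumerate}[(L1)]
\item For $\alpha \in [0,1)$ with $n\alpha \in \Z$, the eigenspace of $\gr_F^p H^{p+i}(F_\cA, \C)$ for the character $\xi^{-n\alpha}$ is
\[
	H^i\Big(\overline{Y}_E,\ \Omega^p(\log D) \otimes \cO(-n\alpha) \otimes \cO\big(\textstyle\sum_{\emptyset \neq H \subsetneq E} \lfloor \alpha \cdot \#H \rfloor D_H\big)\Big).
\]
\item For $m$ distinct points of $\bP^1$ with weights $a_i \in (0,1)$, the cohomology lies in degree one and is pure, with $h^{1,0} = \sum_i a_i - 1$ and $h^{0,1} = m - 1 - \sum_i a_i$.
\item If $\sum_{i \in G} a_i \neq 0$ for all nonempty proper flats $G$, then $E(\cA,a)$ is homogeneous of degree $d-1$. Indeed, the monodromy around each $D_G$ is nontrivial, so $H_c^*(U,\cL_a) = H^*(U,\cL_a)$, and $U$ is smooth and affine.
\item The polynomial $E(\cA,a)$ is constant in a smooth connected family of arrangements with fixed matroid. Indeed, the wonderful models form a smooth projective family with relative normal crossing boundary, so the cohomology groups form variations of mixed Hodge structure. Compare \cite{KUMilnor}.
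\end{enumerate}

\subsection{Local functors}

Let $G \mapsto N_G$ be a covariant functor from the lattice of flats of $\cA$ to finitely generated graded $\C[V]$-modules. It is \emph{local} if for every flat $G$ and prime ideal $\mathfrak{p}$, the map $N_{G'} \to N_G$ with $G' = \{i \in G \mid \ell_i \in \mathfrak{p}\}$ becomes an isomorphism after localizing at $\mathfrak{p}$.

\begin{theorem}[Solomon--Terao \cite{SolomonTerao}; see also {\cite[Chapter 4]{OrlikTerao}}]\label{ST}
For a local functor and a flat $G$, the rational function $\sum_{H \subset G} \mu(H,G) \Hilb(N_H; q)$ has a pole of order at most $d - \rk G$ at $q = 1$.
\end{theorem}

\subsection{Variations of Hodge structure on curves}\label{curves}

Let $j \colon B \to \bP^1$ be the complement of a finite set $S$. Let $\cW$ be a complex variation of Hodge structure of weight $m$ on $B$ that is a summand of the cohomology of a smooth projective family. Write $h(\cdot) = \sum h^{p,q}u^pv^q$, and let $E(B,\cW)$ be the Hodge--Deligne polynomial of $H_c^*(B,\cW)$.

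By \cite{Zucker}, the group $H^i(\bP^1, j_*\cW)$ is pure of weight $m+i$, and $H^2 \cong H^0(-1)$. Hence
\begin{equation}\label{zucker}
	E(B,\cW) = (1+uv)\,h(H^0(B,\cW)) - h(H^1(\bP^1, j_*\cW)) - \sum_{s \in S} h((j_*\cW)_s).
\end{equation}

The \emph{local type} of $\cW$ at $s$ is the collection of Hodge numbers of the limit mixed Hodge structure on each generalized eigenspace of the local monodromy. It determines $h((j_*\cW)_s)$, because the limit weight filtration is the monodromy filtration. The local type of a tensor product is determined by the local types of the factors. The local type is constant in a connected family in which the points of $S$ stay distinct. These facts follow from \cite{Schmid}. We also use that Leray spectral sequences respect mixed Hodge structures \cite{Saito}.

\section{The $\chi_y$-genus of the Milnor fiber}

In this section we prove Theorem \ref{formulatheorem}. Fix $\cA$ and $\alpha$ as in its statement, and keep the notation $c_G$ and $\gamma_G$ of Definition \ref{twistedchar}. For each flat $G$, set
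\[
	N_G^{p,i} = H^i\Big(Y_G,\ \Omega^p_{Y_G}(\log D) \otimes \cO\big(\textstyle\sum_{\emptyset \neq H \subset G} c_H D_H\big)\Big).
\]
The morphism $Y_G \to V$ is proper and commutes with scaling, so $N_G^{p,i}$ is a finitely generated graded $\C[V]$-module. Linear forms and their differentials have degree one.

\begin{lemma}\label{islocal}
For all $p$ and $i$, the assignment $G \mapsto N_G^{p,i}$ is a local functor.
\end{lemma}

\begin{proof}
For $G' \subset G$, there is a projection $Y_G \to Y_{G'}$. Compare the pullbacks of the ideals of the $X_{H'}$ to the two models. Descending induction on $H' \subset G'$ shows that $D_{H'}$ pulls back to the sum of the $D_H$ with $H \cap G' = H'$. Since $0 \leq c_{H \cap G'} \leq c_H$, pullback of forms gives maps $N_{G'}^{p,i} \to N_G^{p,i}$, and these are compatible with composition.

Over the open set where $\ell_j \neq 0$ for all $j \in G \setminus G'$, the projection is an isomorphism and the divisors $D_H$ with $H \not\subset G'$ are absent. Thus the functor is local.
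\end{proof}

Set
\[
	\Psi_G = \sum_{p,i} (-1)^{p+i} y^{d-p} \Hilb(N_G^{p,i}; q), \qquad t = \frac{y-q}{1-q}.
\]
Then $q = (t-y)/(t-1)$ and $1-q = (y-1)/(t-1)$. In particular, $q = 1$ corresponds to $t = \infty$, and $q = 0$ corresponds to $t = y$. Note that $\Psi_\emptyset = t^d$.

\begin{lemma}\label{shape}
For each flat $G$, there is a polynomial $Q_G \in \Q(y)[t]$ such that $\Psi_G = t^{d - \rk G} \gamma_G(t) Q_G(t)$. Moreover, $Q_E(y) = \chi_y^\alpha[F_\cA, \hat\mu]$.
\end{lemma}

\begin{proof}
We take $Q_\emptyset = 1$, so let $r = \rk G > 0$. For $k \in \Z$, set
\[
	R(k) = \sum_p (-1)^p y^{r-1-p}\, \chi\Big(\overline{Y}_G,\ \Omega^p(\log D) \otimes \cO(k) \otimes \cO\big(\textstyle\sum_{\emptyset \neq H \subsetneq G} c_H D_H\big)\Big).
\]
We compute $\Psi_G$ from the product decomposition of $Y_G$. The factor $X_G$ contributes $t^{d-r}$. On the total space of $\cO(-1)$, the logarithmic cotangent bundle is an equivariant extension of $\cO$ by the pullback of $\Omega^1_{\overline{Y}_G}(\log D)$. The direct image of $\cO(c_G D_G)$ on $\overline{Y}_G$ is $\bigoplus_{k \geq -c_G} \cO(k)$, with $\cO(k)$ in degree $k$. Therefore
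\[
	\Psi_G = t^{d-r} (y-1) \sum_{k \geq -c_G} R(k) q^k.
\]
The function $R(k)$ is a polynomial in $k$ of degree less than $r$. So the last sum equals $q^{-c_G} g(q)/(1-q)^r$, where $g$ is a polynomial of degree less than $r$ and $g(0) = R(-c_G)$. The first assertion follows, with
\[
	Q_G(t) = \Big(\frac{t-1}{y-1}\Big)^{r-1} g\Big(\frac{t-y}{t-1}\Big).
\]
We have $c_E = n\alpha$, so $Q_E(y) = R(-n\alpha)$. By (L1) and Poincar\'e duality on $F_\cA$, this is $\chi_y^\alpha[F_\cA, \hat\mu]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formulatheorem}]
Let $G$ be a nonempty flat. By Theorem \ref{ST} and Lemma \ref{islocal}, we have $\sum_{H \subset G} \mu(H,G) \Psi_H = O(t^{d - \rk G})$ as $t \to \infty$. The rational function $\gamma_G$ has degree one, so Lemma \ref{shape} gives
\[
	Q_G + \gamma_G^{-1} \sum_{H \subsetneq G} \mu(H,G)\, t^{\rk G - \rk H} \gamma_H Q_H = O(t^{-1}).
\]
Taking polynomial parts and inducting on $G$, we get $Q_G = P^\alpha_{\cM|G}$. Thus $\chi_y^\alpha[F_\cA, \hat\mu] = P_\cM^\alpha(y)$. The formulas for the zeta functions follow by applying this to each $\cA_w$ in \eqref{KUformula}.
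\end{proof}

Repeating hyperplanes as in Section \ref{localsystems}, we obtain the following.

\begin{corollary}\label{weightedchi}
The polynomial $E(\cA,a)(u,1)$ depends only on the matroid of $\cA$ and the weight $a$.
\end{corollary}

\section{A family of line arrangements}\label{family}

In this section we construct line arrangements whose fiberwise cohomology contains a rank two local system with finite monodromy. This local system depends on a choice of square roots of its singular points. The construction restricts the pencil of the $D_4$ reflection arrangement (compare \cite{PereiraYuzvinsky}) to a suitable line.

Throughout this section, $\tau \in \C$ is a parameter and $\kappa = \tau^2 + \tau - 1$. On a projective line with coordinate $x$, we call $0, \infty, 1, \tau^2, (\tau+1)^{-2}$ the \emph{principal points}, and we call
\[
	p_1 = 1-\tau, \quad p_2 = \frac{\tau}{\tau+1}, \quad p_3 = \frac{1}{\tau+2}, \quad p_4 = \frac{\tau+1}{2\tau+3}, \quad p_5 = \frac{\tau(\tau+1)}{\tau+2}
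\]
the \emph{auxiliary points}. We assume that $\kappa \neq 0$ and that these ten points are distinct, which excludes finitely many $\tau$. Let $B_\tau$ be their complement. Set
\begin{align*}
	\lambda_1 &= \tau(x-p_1), & \lambda_2 &= (\tau+2)(x-p_1),\\
	\lambda_3 &= \tau(2\tau+3)(x-p_4), & \lambda_4 &= -(\tau+2)(x-p_5).
\end{align*}
Direct computation gives
\begin{equation}\label{differences}
\begin{aligned}
	\lambda_1 - \lambda_2 &= -2(x-p_1), & \lambda_1 + \lambda_2 &= 2(\tau+1)(x-p_1),\\
	\lambda_3 - \lambda_4 &= 2(\tau+1)^2(x-p_2), & \lambda_3 + \lambda_4 &= 2\kappa x,\\
	\lambda_1 - \lambda_3 &= -2\tau(\tau+1)(x-p_2), & \lambda_1 + \lambda_3 &= 2\tau(\tau+2)(x-p_3),\\
	\lambda_2 - \lambda_4 &= 2(\tau+2)(x-p_3), & \lambda_2 + \lambda_4 &= 2\kappa,\\
	\lambda_1 - \lambda_4 &= 2(\tau+1)(x-p_2), & \lambda_1 + \lambda_4 &= -2(x-\tau^2),\\
	\lambda_2 - \lambda_3 &= -2\kappa(x-1), & \lambda_2 + \lambda_3 &= 2(\tau+1)^2x - 2.
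\end{aligned}
\end{equation}

Let $\theta \in \{\frac14, \frac12, \frac34\}$. In the $(x,\eta)$-plane, give weight $\theta$ to each of the eight lines $\eta = \pm\lambda_i(x)$. The resulting local system is unramified and constant along $\eta = \infty$. Let $\cV^\theta_\tau$ be the weight one variation on $B_\tau$ given by the first cohomology of the fibers $\bP^1 \setminus \{\pm\lambda_i(x)\}$.

The involution $\eta \mapsto -\eta$ gives a decomposition
\[
	\cV_\tau^\theta = \cD_\tau^\theta \oplus \cJ_\tau^\theta.
\]
On the line with coordinate $Y = \eta^2$, the rank two summand $\cD_\tau^\theta$ is the cohomology for the weight $\theta$ at the four points $Y_i = \lambda_i^2$. The rank four summand $\cJ_\tau^\theta$ has, in addition, the weight $\frac12$ at $Y = 0$ and $Y = \infty$. By (L2), the variation $\cD_\tau^{1/4}$ is of type $(0,1)$, and $\cD_\tau^{3/4}$ is of type $(1,0)$.

\subsection{The rank two summand}

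Let $r_1, r_2, r_3 \in \C^\times$ have distinct squares. Let $\cH(r_1,r_2,r_3)$ be the direct image, under $z \mapsto x = z^2$, of the rank one local system of $\sqrt{(z-r_1)(z-r_2)(z-r_3)}$. It is self-dual and defined over $\mathbb{R}$. Its pullback to the $z$-line is a sum of two distinct characters exchanged by $z \mapsto -z$. Therefore it is irreducible, and it determines the set $\{r_1,r_2,r_3\}$ up to an overall sign. By the projection formula,
\begin{equation}\label{twist}
	\cH(r_1,r_2,r_3) \otimes \sqrt{x - r_2^2} \cong \cH(r_1,-r_2,r_3).
\end{equation}

\begin{lemma}\label{dihedral}
There is a rank one local system $\cK_\tau$ on $B_\tau$ such that
\[
	\cK_\tau \otimes \cD_\tau^{1/4} \cong \cH\Big(\tau,\ 1,\ \frac{-1}{\tau+1}\Big) \cong \cK_\tau^{-1} \otimes \cD_\tau^{3/4}.
\]
Its ten local monodromies are fourth roots of unity that do not depend on $\tau$. The one at $p_2$ has order four, and those at $p_4$ and $p_5$ are trivial.
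\end{lemma}

\begin{proof}
The local system $\cD_\tau^{1/4}$ is pulled back from a local system $\cD$ on the space of distinct points $(Y_1, \dots, Y_4) \in \C^4$. A loop around $Y_i = Y_j$ acts on $\cD$ with eigenvalues $1$ and $-1$ \cite[Section 9]{DeligneMostow}. The projectivization of $\cD$ is pulled back from $\bP^1 \setminus \{0,1,\infty\}$ along the cross-ratio
\[
	\varphi = \frac{(Y_1 - Y_2)(Y_3 - Y_4)}{(Y_1 - Y_3)(Y_2 - Y_4)}.
\]
It is therefore given by three involutions in $\mathrm{PGL}_2(\C)$ with product $1$. They generate a Klein four-group, and such a triple is unique up to conjugacy.

Let $\cH_0$ be the direct image of the local system of $\sqrt{\psi - 1}$ under $\psi \mapsto \varphi = \psi^2$. Its local eigenvalues at $0, 1, \infty$ are $\pm 1$, $\pm 1$, $\pm\sqrt{-1}$, so it also gives such a triple. Thus $\varphi^*\cH_0 \cong \cK \otimes \cD$ for some $\cK$ of rank one. Comparing eigenvalues, the monodromy of $\cK$ around each $Y_i = Y_j$ is a fourth root of unity.

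Let $\cK_\tau$ be the pullback of $\cK$ to $B_\tau$. By \eqref{differences}, the orders of the functions $Y_i - Y_j$ at the ten points do not depend on $\tau$, and they are zero at $p_4$ and $p_5$. So the local monodromies of $\cK_\tau$ do not depend on $\tau$, and they are trivial at $p_4$ and $p_5$. Again by \eqref{differences}, we have $\varphi = \psi^2$ with $x = z^2$ and
\[
	\psi = \frac{(\tau+1)\, z\, (z^2 - p_1)}{\tau(\tau+2)(z^2 - p_3)}, \qquad
	\psi - 1 = \frac{(z-\tau)(z-1)((\tau+1)z + 1)}{\tau(\tau+2)(x - p_3)}.
\]
After twisting $\cK_\tau$ by $\sqrt{x - p_3}$, we get the first isomorphism. The second is its complex conjugate.

Finally, the monodromy of $\cD_\tau^{1/4}$ at $p_2$ is now known to be the scalar inverse to that of $\cK_\tau$. Exactly three of the $Y_i - Y_j$ vanish at $p_2$, each to first order, so its determinant is $-1$. Thus the scalar has order four.
\end{proof}

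\subsection{The other summands}

The next lemma will show that the remaining summands do not interfere.

\begin{lemma}\label{junk}
\leavevmode
\begin{enumerate}[(a)]
\item Let $\cS \subset \cJ_\tau^\theta$ be a local subsystem whose monodromy is trivial at $p_4$ and $p_5$, and is a scalar other than $1$ at $p_2$. Then $\cS = 0$.
\item No nonzero local subsystem of $\cD_\tau^{1/2}$ has scalar monodromy at $p_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $x$ near $p_2$. By Poincar\'e duality, the stalk of $\cJ_\tau^\theta$ at $x$ is the twisted first homology of $\C \setminus \{0, Y_1, \dots, Y_4\}$. The monodromy at $p_2$ is induced by a diffeomorphism supported in a small disc that contains only the punctures $Y_1, Y_3, Y_4$. It acts on $\cS_x$ by a scalar other than $1$, so $\cS_x$ lies in the image of the twisted first homology of this punctured disc. That homology group has dimension two. Since the three punctures have equal weights, it contains the classes $\sigma_3$ and $\sigma_4$ of figure-eight loops around $Y_1, Y_3$ and around $Y_1, Y_4$.

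At $p_4$, the only degeneration is that $Y_3$ vanishes to order two. So the monodromy at $p_4$ is the square of the full twist along some arc $\delta_3$ from $0$ to $Y_3$. By the Picard--Lefschetz formula \cite[Section 9]{DeligneMostow}, this full twist is a nontrivial pseudo-reflection whose fixed hyperplane is the orthogonal of $\delta_3$ under the intersection pairing. Its determinant is $\exp(\pm 2\pi\sqrt{-1}(\theta + \frac12)) \neq -1$, so its square has the same fixed hyperplane. Thus $\cS_x$ is orthogonal to $\delta_3$. Using $p_5$ in the same way, $\cS_x$ is orthogonal to an arc $\delta_4$ from $0$ to $Y_4$.

The twisted intersection number of $\sigma_j$ and $\delta_k$ is a sum of fourth roots of unity, one for each crossing. Modulo the prime $1 + \sqrt{-1}$ of $\Z[\sqrt{-1}]$, it is the parity of the number of crossings. That number is odd exactly when $j = k$, as one sees from the winding numbers of $\sigma_j$ about the ends of $\delta_k$. So the $2 \times 2$ intersection matrix is invertible. Hence $\sigma_3, \sigma_4$ form a basis for the homology of the punctured disc, and $\cS_x = 0$.

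For (b), the local system $\cD_\tau^{1/2}$ is the first cohomology of a family of elliptic curves with nonconstant cross-ratio $\varphi$, so it is irreducible. Since $\varphi$ has a pole at $p_3$, the monodromy there is not scalar.
\end{proof}

\section{Two arrangements of rank four}

In this section we take a fiber product of two of the above line arrangements that share their principal points. This can be done in two ways that have the same matroid but match the square roots differently.

\begin{proposition}\label{rankfour}
There are two arrangements $\cA^+$ and $\cA^-$ of $31$ distinct hyperplanes in $\C^4$ with the same matroid, and weights $a, a' \in (\frac14\Z/\Z)^{31}$, with the following property. If $\Delta(b) = E(\cA^+, b) - E(\cA^-, b)$, then
\[
	\Delta(a) = (1-u)(1-v)\,v^2, \quad \Delta(a') = (1-u)(1-v)\,uv, \quad \Delta(2a) = \Delta(2a') = 0.
\]
\end{proposition}

\subsection{The arrangements}

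Let $\tau_\pm$ be the real solution of
\begin{equation}\label{cubic}
	\tau^2(\tau+1) = \pm(\tau-1).
\end{equation}
Then $\tau_+ = -1.839286\ldots$, $\tau_- = 0.543689\ldots$, and $\tau_+\tau_- = -1$. Fix a sign, and write $\tau = \tau_\pm$ and $\tau' = -1/\tau$.

Let $\lambda_i$, $p_i$, $\cV^\theta$, $\cD^\theta$, $\cJ^\theta$, $\cK$ be the objects of Section \ref{family} for the parameter $\tau$. Let $\lambda_i'$, $p_i'$, $\cV'^\theta$, $\cD'^\theta$, $\cJ'^\theta$, $\cK'$ be those for $\tau'$, pulled back along $x \mapsto x/\tau^2$. By \eqref{cubic}, we have
\[
	\tau \cdot \Big(1,\ \tau',\ \frac{-1}{\tau'+1}\Big) = \Big(\tau,\ -1,\ \frac{\mp 1}{\tau+1}\Big).
\]
So the two families have the same principal points, and Lemma \ref{dihedral} gives
\begin{equation}\label{secondcopy}
	\cK' \otimes \cD'^{1/4} \cong \cH\Big(\tau,\ -1,\ \frac{\mp 1}{\tau+1}\Big) \cong \cK'^{-1} \otimes \cD'^{3/4}.
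\end{equation}

The five principal points and the ten auxiliary points are distinct. For $\tau = \tau_-$, to three decimal places, $\tau^2 = 0.296$, $(\tau+1)^{-2} = 0.420$, and
\begin{align*}
	(p_1, \dots, p_5) &= (0.456,\ 0.352,\ 0.393,\ 0.378,\ 0.330),\\
	(p_1', \dots, p_5') &= (0.839,\ 0.648,\ 1.839,\ 0.366,\ 2.839).
\end{align*}
The configuration for $\tau_+$ is obtained from this one by rescaling $x$ and exchanging the two families. Let $B \subset \bP^1$ be the complement of the fifteen points.

In $\bP^3$ with affine coordinates $(x, \eta, \eta')$, let $\cA^\pm$ consist of the fifteen \emph{vertical} planes lying over these points, including the plane at infinity, and the sixteen planes
\[
	\eta = \lambda_i(x), \qquad \eta = -\lambda_i(x), \qquad \eta' = \lambda'_i(x), \qquad \eta' = -\lambda'_i(x).
\]
The planes are labeled by their formulas in terms of $\tau$. By \eqref{differences} and two applications of Lemma \ref{extension}, the arrangements $\cA^+$ and $\cA^-$ have the same matroid.

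Let $\theta, \theta' \in \{\frac14, \frac12, \frac34\}$. Let $\cL$ be a finite order rank one local system on $B$ whose fifteen local monodromies do not depend on the sign. These data define a weight $b = b(\theta, \theta', \cL)$. It equals $\theta$ and $\theta'$ on the two sets of eight planes, it is given by $\cL$ on the fourteen finite vertical planes, and it has sum zero. Set
\[
	\cW^\pm = \cL \otimes \cV^\theta \otimes \cV'^{\theta'}.
\]

\begin{lemma}\label{reduction}
We have $\Delta(b) = (1-u)(1-v)\big(h(H^0(\cW^+)) - h(H^0(\cW^-))\big)$.
\end{lemma}

\begin{proof}
The projective complement of $\cA^\pm$ fibers over $B$. Each fiber is a product of two affine lines with eight punctures. The compactly supported cohomology of the first factor lies in degree one. It is an extension of $\cV^\theta$ by the constant variation of type $(0,0)$ coming from $\eta = \infty$. The same holds for the second factor with $\cV'^{\theta'}$. Thus
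\[
	E(\cA^\pm, b) = E(B,\cL) + E(B, \cL \otimes \cV^\theta) + E(B, \cL \otimes \cV'^{\theta'}) + E(B, \cW^\pm).
\]

The first term is independent of the sign, by (L4). The sum of the first two terms is the negative of the polynomial $E$ for the line arrangement formed by the fifteen vertical lines and the eight lines $\eta = \pm\lambda_i$. That arrangement moves in a connected family with fixed matroid, in which $\tau$ and $p_1', \dots, p_5'$ vary independently. So the second term is independent of the sign by (L4), and likewise the third.

The local types of $\cV^\theta$ and $\cV'^{\theta'}$ at the fifteen points are independent of the sign, because each of these variations moves in a connected family. Therefore $\cW^+$ and $\cW^-$ have the same local types.

Set $\delta = h(H^0(\cW^+)) - h(H^0(\cW^-))$, which is homogeneous of degree two. By \eqref{zucker}, we have $\Delta(b) = (1+uv)\delta - \rho$, where $\rho$ is homogeneous of degree three. By Corollary \ref{weightedchi}, the polynomial $\Delta(b)$ vanishes at $v = 1$. This forces $\rho = (u+v)\delta$.
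\end{proof}

\subsection{Proof of Proposition \ref{rankfour}}

Set
\[
	a = b\big(\tfrac14,\ \tfrac14,\ \cK \otimes \cK' \otimes \sqrt{x-1}\big), \qquad
	a' = b\big(\tfrac14,\ \tfrac34,\ \cK \otimes \cK'^{-1} \otimes \sqrt{x-1}\big).
\]
By Lemma \ref{dihedral}, these weights do not depend on the sign, and their order divides four. Doubling them replaces $\theta$ and $\theta'$ with $\frac12$ and squares $\cL$.

Consider any of the weights $a, a', 2a, 2a'$. A global section of $\cL \otimes \cJ^\theta \otimes \cV'^{\theta'}$ is a morphism $(\cL \otimes \cV'^{\theta'})^\vee \to \cJ^\theta$. The variation $\cV'^{\theta'}$ is unramified at $p_1, \dots, p_5$. So by Lemma \ref{dihedral}, the image of this morphism has trivial monodromy at $p_4$ and $p_5$, and nontrivial scalar monodromy at $p_2$. The image is zero by Lemma \ref{junk}(a). The same argument applies to $\cJ'^{\theta'}$, so
\[
	H^0(\cW^\pm) = H^0(\cL \otimes \cD^\theta \otimes \cD'^{\theta'}).
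\]

For $2a$ and $2a'$, this group vanishes by the same reasoning and Lemma \ref{junk}(b). For $a$ and $a'$, Lemma \ref{dihedral}, \eqref{twist}, and \eqref{secondcopy} identify it with
\[
	H^0\Big( \cH\Big(\tau,\ -1,\ \frac{-1}{\tau+1}\Big) \otimes \cH\Big(\tau,\ -1,\ \frac{\mp 1}{\tau+1}\Big) \Big).
\]
The two factors are irreducible and self-dual. They are isomorphic for $\cA^+$ and not isomorphic for $\cA^-$. Thus $H^0(\cW^-) = 0$, while $H^0(\cW^+)$ is one-dimensional, of type $(0,2)$ for $a$ and of type $(1,1)$ for $a'$. The proposition now follows from Lemma \ref{reduction}. \qed

\section{Combinatorial specializations of the zeta function}

In this section we prove Theorems \ref{fixedranktheorem} and \ref{classificationtheorem}. Let $\ell_1, \dots, \ell_{31}$ be the forms of $\cA^\pm$. For a Laurent polynomial $g$, write $\Tr g = g(u,v) + g(v,u)$.

\subsection{From weights to Milnor fibers}

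To \emph{attach a pencil of size $r$ to $\ell_i$} is to add a new coordinate $\zeta$ and the forms $\zeta - c\ell_i$ for $c = 1, \dots, r$. Let $\cB^\pm$ be obtained from $\cA^\pm$ by attaching $K \geq 0$ pencils and then repeating some forms, in the same way for both signs. By Lemma \ref{extension}, the arrangements $\cB^+$ and $\cB^-$ have the same matroid, of rank $4 + K$.

Let $m_i$ be the number of forms of $\cB^\pm$ that are copies of $\ell_i$ or belong to a pencil attached to $\ell_i$. Then $\cB^\pm$ has $n = \sum_i m_i$ forms. For the $k$-th pencil, of size $r_k$, let $e_k(\alpha)$ be the polynomial $E$ of $\C \setminus \{1, \dots, r_k\}$, where the weight at $c$ is $\alpha$ times the multiplicity of the corresponding form.

\begin{lemma}\label{extraction}
Let $b \in \{a, a'\}$. Suppose that $m_i/4 \equiv b_i$ modulo $\Z$ for all $i$, and that $N = n/4$ is a prime greater than $m_2 + \dots + m_{31}$. Then
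\[
	\HD(F_{\cB^+}) - \HD(F_{\cB^-}) = \Tr\Big( \Delta(b) \prod_{k=1}^K e_k(\tfrac14) \Big).
\]
\end{lemma}

\begin{proof}
The functions $\zeta/\ell_i$ identify the projective complement of $\cB^\pm$ with the product of that of $\cA^\pm$ and the curves $\C \setminus \{1, \dots, r_k\}$. By \eqref{eigenspaces} and the K\"unneth formula, the left side is
\[
	\sum_{j=0}^{n-1} \Delta(jm/n) \prod_{k=1}^K e_k(j/n).
\]

Let $G$ be a nonempty proper flat of $\cA^\pm$. Either $G$ or its complement omits the index $1$, so $N$ does not divide $\sum_{i \in G} m_i$. If $N \nmid j$, then (L3) shows that $\Delta(jm/n)$ is homogeneous. It vanishes at $v = 1$ by Corollary \ref{weightedchi}, so it is zero.

The remaining values of $j$ give the weights $0$, $b$, $2b$, and $-b$. We have $\Delta(0) = 0$, because $E(\cA^\pm, 0)$ is the reduced characteristic polynomial evaluated at $uv$. We have $\Delta(2b) = 0$ by Proposition \ref{rankfour}. The other two terms are exchanged by swapping $u$ and $v$.
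\end{proof}

\subsection{Proof of Theorem \ref{fixedranktheorem}}

Let $W_d \subset \Q[u,v]$ be the span of the differences $\HD(F_{\cA_1}) - \HD(F_{\cA_2})$, where $\cA_1$ and $\cA_2$ have the same matroid of rank $d$.

Attach $d-4$ pencils of size two. Give the two forms of each pencil the multiplicities $(1,1)$, $(3,3)$, $(1,3)$, or $(4,4)$. The corresponding values of $e_k(\frac14)$ are
\[
	-v, \qquad -u, \qquad -1, \qquad uv - 2.
\]
The first two follow from (L2). In the third case, a point has been removed from a copy of $\C^\times$ on which the local system is acyclic. In the fourth, the local system is trivial. Products of $d-4$ such factors span the polynomials of degree at most $d-4$ in each variable.

For each such choice and each $b \in \{a,a'\}$, choose the multiplicities of the $\ell_i$ so that $m_i/4 \equiv b_i$. Then $4$ divides $n$, because $b$ has sum zero. Raising the multiplicity of $\ell_1$ by a multiple of four, we can make $n/4$ a large prime. By Lemma \ref{extraction} and Proposition \ref{rankfour}, the space $W_d$ contains
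\[
	(1-u)(1-v) \Tr(u^{i+j} v^{2-i+k}) \qquad (0 \leq i \leq 2,\ \ 0 \leq j,k \leq d-4).
\]
Here the case $i = 2$ follows from the case $i = 0$ by symmetry. The exponents $(p,q)$ that occur are exactly those with $0 \leq p,q \leq d-2$ and $2 \leq p+q \leq 2d-6$.

View the $e^{p,q}$ as functionals on the symmetric polynomials of degree at most $d-1$ in each variable. The common kernel of the coefficients of $\chi_y$ consists of the products $(1-u)(1-v)g$, with $g$ symmetric of degree at most $d-2$ in each variable. Such a product is killed by the four exceptional functionals if and only if $g$ has no terms of total degree $0$, $1$, $2d-5$, or $2d-4$. So the common kernel of all $d+4$ functionals is contained in $W_d$. A combination as in the theorem vanishes on $W_d$, and hence lies in the span of these functionals. \qed

\subsection{Proof of Theorem \ref{classificationtheorem}}

We first determine the differences that arise from simple matroids.

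\begin{proposition}\label{simplespan}
Let $W$ be the $\Q[(uv)^{\pm 1}]$-span of the differences $\HD(F_{\cA_1}) - \HD(F_{\cA_2})$, where $\cA_1$ and $\cA_2$ have the same simple matroid. Then $W$ is the space of symmetric Laurent polynomials over $\Q$ that vanish at $v = 1$.
\end{proposition}

\begin{proof}
One inclusion follows from Theorem \ref{formulatheorem}. For the other, we repeat no forms. We attach $K$ pencils of sizes $r_k = 4t_k + \epsilon_k$, with $t_k \geq 0$ and $\epsilon_k \in \{2,3\}$, and we attach the first one to $\ell_1$.

For every sufficiently large $K$, we can choose the $\epsilon_k$ and the places of attachment so that $m_i/4 \equiv a_i$ for all $i$. Indeed, this is possible for one value of $K$ because $3$ generates $\Z/4\Z$. The congruences are preserved when we attach to $\ell_1$ further pencils with residues $(2,2)$ or $(2,3,3)$.

Fix such a choice. For any $t_2, \dots, t_K$, the hypotheses of Lemma \ref{extraction} hold for infinitely many $t_1$. By (L2),
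\[
	-e_k(\tfrac14) = t_k(u + 3v) + (\epsilon_k - 1)v.
\]
The difference in Lemma \ref{extraction} is therefore a polynomial in $t_1, \dots, t_K$ that takes values in $W$ on a Zariski dense set. So all of its coefficients lie in $W$. Since $u + 3v$ and $v$ span the linear forms, $W$ contains
\[
	(1-u)(1-v)\Tr(u^i v^{K+2-i}) \qquad (0 \leq i \leq K).
\]
Varying $K$ and dividing by powers of $uv$, we see that $W$ contains $(1-u)(1-v)(u^j + v^j)$ for every $j \geq 0$. These elements span the required space over $\Q[(uv)^{\pm 1}]$.
\end{proof}

Next we recover the Milnor fiber from either zeta function.

\begin{lemma}\label{recover}
Let $\cA \in \Gr_\cM(\C)$. Then $[F_\cA, \hat\mu]$ is a $\Z[\bL^{\pm 1}]$-linear combination, depending only on $\cM$, of the coefficients of $Z^{\hat\mu}_{\cA,\C}(T)$. The same is true for $Z^{\hat\mu}_{\cA,0}(T)$.
\end{lemma}

\begin{proof}
The coefficient of $T^n$ in $Z^{\hat\mu}_{\cA,0}(T)$ is $[F_\cA, \hat\mu]\bL^{-2d}$, which gives the second statement.

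By \cite{ArdilaKlivans}, each $w \in \Trop(\cM) \cap \Z_{\geq 0}^n$ is uniquely a sum $k_E \mathbf{1}_E + \sum_{G \in \mathcal{G}} k_G \mathbf{1}_G$, where $\mathcal{G}$ is a chain of nonempty proper flats, $k_E \geq 0$, and $k_G \geq 1$. All such sums occur. The arrangement $\cA_w = \cA_{\mathcal{G}}$ depends only on $\mathcal{G}$, and $\wt_\cM(w) = k_E d + \sum_G k_G \rk G$. Set $T_G = \bL^{-\rk G}T^{\#G}$. Adding the term $w = 0$ to \eqref{KUformula}, we get
\[
	\bL^d Z^{\hat\mu}_{\cA,\C}(T) + [F_\cA, \hat\mu] = \frac{1}{1 - T_E} \sum_{\mathcal{G}} [F_{\cA_{\mathcal{G}}}, \hat\mu] \prod_{G \in \mathcal{G}} \frac{T_G}{1 - T_G}.
\]
Multiply both sides by $\Pi = \prod_G (1 - T_G)$, where $G$ runs over all nonempty flats. The right side becomes a polynomial in $T$ of degree less than $\deg \Pi$. The leading coefficient of $\Pi$ is a unit of $\Z[\bL^{\pm 1}]$, so comparing coefficients of $T^{\deg \Pi}$ proves the first statement.
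\end{proof}

\begin{proof}[Proof of Theorem \ref{classificationtheorem}]
The argument is the same for both zeta functions. Theorem \ref{formulatheorem} shows that (c) implies (a), and (a) clearly implies (b).

Assume (b). Since $\bL$ acts injectively on $P$, Lemma \ref{recover} shows that $\nu$ kills $[F_{\cA_1}, \hat\mu] - [F_{\cA_2}, \hat\mu]$ whenever $\cA_1$ and $\cA_2$ have the same simple matroid. Let $\beta \in \ker \chi_y$. Then $\HD(\beta)$ is symmetric and vanishes at $v = 1$. By Proposition \ref{simplespan}, there are positive integers $k$ and $m$ such that $k\bL^m\beta$ is congruent modulo $\ker \HD$ to a $\Z[\bL]$-linear combination of such differences. Therefore $k\bL^m\nu(\beta) = 0$, and so $\nu(\beta) = 0$.
\end{proof}

\end{document}
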